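\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,bm,slashed}
\begin{document}

\title{Glueball production with a $J/\psi$ in electron-positron annihilation beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the leading-twist amplitudes for $e^+e^-\to J/\psi+\mathcal{G}$, where $\mathcal{G}$ is a $C$-even glueball of any spin and parity. The relativistic corrections from the $c\bar c$ Fock state are summed in closed form, and the one-loop correction to the dominant longitudinal amplitude is obtained for $s\gg M_{J/\psi}^2$. Energy-momentum conservation fixes the total normalization of the scalar-glueball distribution amplitudes in terms of the trace anomaly, so the rate can be predicted rather than only bounded. The tensor glueball, previously thought to be suppressed by $v^4$ in this reaction, is produced at order $v^0$ with zero helicity. For unmixed glueballs with quenched lattice couplings and asymptotic shapes, the longitudinal cross sections at $\sqrt s=10.58$~GeV are about $2.0$~fb for $0^{++}$ and $1.8$~fb for $2^{++}$. These are twice the nonrelativistic tree-level values at the same coupling.
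\end{abstract}

\maketitle

Because gluons carry color, QCD should have hadrons whose valence constituents are gluons alone. In the pure gauge theory the lightest scalar and tensor states lie near $1.6$--$1.7$ and $2.4$~GeV~\cite{MP,Chen,Meyer}. Mixing with quark states has made them hard to identify in nature, although the $X(2370)$ is now a strong pseudoscalar candidate~\cite{BES}. Reactions in which the coupling of a hadron to gluons can be calculated are therefore valuable.

Brodsky, Goldhaber, and Lee (BGL) studied one such reaction, $e^+e^-\to\gamma^*\to H\mathcal{G}$, where $H$ is a vector quarkonium~\cite{BGL}. They worked at lowest order in $\alpha_s$ and in the heavy-quark velocity $v$. The glueball matrix element was unknown, and they bounded it using radiative $\Upsilon$ decay. This gave $\sigma\le1.4$--$1.6$~fb for a scalar in the charmonium mass region. They also concluded that a tensor glueball appears only with helicity $\pm2$, at a rate suppressed by $v^4$. A later angular analysis disfavored a glueball interpretation of the $J/\psi\,\eta_c$ peak at Belle~\cite{Belle}, but it does not bear on lighter glueballs.

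Further progress has concerned related processes. Factorization has been applied to radiative quarkonium decay~\cite{BG,Ma,HJM,FLL,Zhu}, where tensor mesons are known to be produced mainly with zero helicity~\cite{Ma,FLL,CLEO}. In those decays the scalar-glueball coupling was taken from a QCD sum rule~\cite{HJM} or fitted to a lattice radiative width~\cite{Zhu}. The channel $e^+e^-\to\rho X(2370)$ was considered in Ref.~\cite{ZZ}. For the crossed reaction $\gamma^{(*)}p\to Hp$, relativistic corrections have been found at small $x$ and for real photons~\cite{Hood,VM,Blask,Nefedov}, and the one-loop corrections are known~\cite{CQ,Flett}. The most complete treatment, by Guo \textit{et al.}~\cite{Guo}, keeps the quark mass and the distribution amplitude of $H$ at one loop. It covers the longitudinal amplitude and neglects the transverse momentum of the quarks.

In this Letter we improve the BGL result in three ways. First, we derive all tree-level twist-two helicity amplitudes at arbitrary photon virtuality, keeping the full relative momentum of the quarks. Second, we normalize the scalar and tensor amplitudes to matrix elements of the stress tensor that have been computed on the lattice. Third, we evaluate the one-loop correction to the longitudinal amplitude in closed form, starting from published electroproduction kernels. To our knowledge, none of these steps has been taken for this reaction. As in Ref.~\cite{BGL}, we assume collinear and NRQCD factorization~\cite{LB,BBL} and neglect the glueball mass $M_{\mathcal G}$ in the hard scattering.

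Let $H$ have momentum $p$ and mass $M$, and let $\mathcal G$ have momentum $k$ along the $z$ axis. We write
\begin{equation}
q=p+k,\qquad \Delta=2p\cdot k=s-M^2,\qquad \rho=M^2/\Delta,\qquad \bar x=1-x .
\end{equation}
In the gauge $A^+=0$, with $y$ along the minus direction and $i,j$ transverse, the gluon distribution amplitudes are defined by
\begin{align}
\langle\mathcal G|G_a^{+i}(y)G_a^{+j}(0)|0\rangle&=(k^+)^2\int_0^1dx\,e^{ixk\cdot y}\phi^{ij}(x),\nonumber\\
\phi^{ij}&=\tfrac12\delta^{ij}\phi_++\tfrac12\epsilon^{ij}\phi_-+\phi_2^{ij}.
\label{DA}
\end{align}
The functions $\phi_+$ and $\phi_-$ describe helicity-zero states of natural and unnatural parity. The symmetric traceless part $\phi_2^{ij}$ describes helicity $\pm2$. Bose symmetry requires only $\phi^{ij}(x)=\phi^{ji}(\bar x)$, so it does not forbid $\phi_+$ for a tensor state. We shall need four moments:
\begin{equation}
I_+=\int_0^1\!dx\,\frac{\phi_+}{x\bar x},\qquad
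\{J_+,J_-,J_2^{ij}\}=\int_0^1\!dx\,\frac{\{\phi_+,\,(2x-1)\phi_-,\,\phi_2^{ij}\}}{(x\bar x)^2}.
\end{equation}
They converge for the standard endpoint behavior $\phi^{ij}\sim x^2\bar x^2$.

Consider the subprocess $\gamma^*\to Q(p_1)\bar Q(p_2)\,g(xk,\varepsilon_1)\,g(\bar xk,\varepsilon_2)$ with on-shell quarks of mass $m$. For a color-singlet gluon pair only the six Abelian diagrams contribute. Collinear gluons act as a plane wave, so the sum simplifies as in Volkov's solution~\cite{Volkov}. Let $d_i=2p_i\cdot k$ and $S_F(r)=(\slashed r-m)^{-1}$. The Dirac equation and $k^2=k\cdot\varepsilon_i=0$ give
\begin{align}
\bar u_1\slashed\varepsilon_1S_F(p_1+xk)&=\bar u_1\left(2p_1\cdot\varepsilon_1/x+\slashed\varepsilon_1\slashed k\right)/d_1,\nonumber\\
S_F(-p_2-\bar xk)\slashed\varepsilon_2v_2&=-\left(2p_2\cdot\varepsilon_2/\bar x+\slashed k\slashed\varepsilon_2\right)v_2/d_2 .
\label{emit}
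\end{align}
The two diagrams with both gluons on the quark line then add up to
\begin{equation}
\frac{\bar u_1}{d_1^2}\left[\frac{4\,p_1\!\cdot\!\varepsilon_1\,p_1\!\cdot\!\varepsilon_2}{x\bar x}
+\frac{2p_1\!\cdot\!\varepsilon_1}{x}\slashed\varepsilon_2\slashed k
+\frac{2p_1\!\cdot\!\varepsilon_2}{\bar x}\slashed\varepsilon_1\slashed k
-2d_1\,\varepsilon_1\!\cdot\!\varepsilon_2\right]\gamma^\mu v_2 .
\end{equation}
The antiquark line gives the mirror image of this expression. The two mixed diagrams follow from Eq.~(\ref{emit}) and $\slashed k\gamma^\mu\slashed k=2k^\mu\slashed k$. The total is $j^\mu=\bar u_1\Gamma^\mu v_2$, with
\begin{align}
\Gamma^\mu&=\frac{D_1D_2}{x\bar x}\gamma^\mu+\frac{D_1}{x}\Sigma_2^\mu+\frac{D_2}{\bar x}\Sigma_1^\mu
-\frac{2\,\varepsilon_1\cdot\varepsilon_2}{d_1d_2}\left(\Delta\gamma^\mu-2k^\mu\slashed k\right),\label{Gamma}\\
D_i&=\frac{2p_1\cdot\varepsilon_i}{d_1}-\frac{2p_2\cdot\varepsilon_i}{d_2},\qquad
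\Sigma_i^\mu=\frac{\slashed\varepsilon_i\slashed k\gamma^\mu}{d_1}-\frac{\gamma^\mu\slashed k\slashed\varepsilon_i}{d_2}.\nonumber
\end{align}
The dependence on $x$ has separated from the quark momenta. This is why four moments suffice at every order in $v$.

We now project onto the $^3S_1$ state. In its rest frame $p_{1,2}=(E,\pm\bm l)$, $M=2E$, $k=\omega(1,\hat{\bm z})$ with $\omega=\Delta/(4E)$, and $\varepsilon_i=(0,\bm e_i)$ with $\bm e_i$ transverse. Define $v=|\bm l|/E$, $\delta=m/E=\sqrt{1-v^2}$, $\xi=l_z/E$, and
\begin{equation}
N=\frac{4}{\Delta(1-\xi^2)},\quad
\kappa=\frac{\xi^2}{1+\delta},\quad
\lambda=\frac{v^2-\xi^2}{1+\delta},\quad
w=\frac{v^2-\xi^2}{1-\xi^2}.
\end{equation}
Then $d_{1,2}=\Delta(1\mp\xi)/2$, $D_i=-2N\,\bm l\cdot\bm e_i$, $Nl_\perp^2=\rho w$, and
\begin{equation}
\Sigma_i^\mu=N\left[\xi\left(k^\mu\slashed\varepsilon_i-\varepsilon_i^\mu\slashed k\right)+\varepsilon_{i\alpha}k_\beta\gamma^{[\alpha}\gamma^\beta\gamma^{\mu]}\right].
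\end{equation}
Let $\bm S=\chi_1^\dagger\bm\sigma\chi_2$ be the triplet combination of Pauli spinors, and let $n=(0,\bm n)$ be a transverse photon polarization. The triplet parts of the bilinears are $\bar u_1\gamma^0v_2=0$ and
\begin{align}
\bar u_1\bm\gamma v_2&=2E\bm S-\frac{2\bm l\,(\bm l\cdot\bm S)}{E+m},\label{bil}\\
\varepsilon_\alpha k_\beta n_\mu\,\bar u_1\gamma^{[\alpha}\gamma^\beta\gamma^{\mu]}v_2&=2\omega\,(\bm e\times\bm n)_z(\bm l\times\bm S)_z .\nonumber
\end{align}
The three terms of Eq.~(\ref{DA}) couple to the structures
\begin{align}
X_+&=(\bm e_1\cdot\bm e_2)(\bm n\cdot\bm S),\qquad X_-=(\bm e_1\times\bm e_2)_z(\bm n\times\bm S)_z,\nonumber\\
X_2&=(\bm e_1\cdot\bm n)(\bm e_2\cdot\bm S)+(\bm e_2\cdot\bm n)(\bm e_1\cdot\bm S)-X_+ .
\end{align}
Averaging over the azimuth of $\bm l$, we find
\begin{align}
\bar u_1\slashed nv_2&\to-2E(1-\lambda/2)\,\bm n\cdot\bm S,\nonumber\\
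D_1D_2\,\bar u_1\slashed nv_2&\to-4EN\rho w\left[(1-\lambda/2)X_+-\lambda X_2/4\right],\\
D_1\,\bar u_1\,n\cdot\Sigma_2\,v_2&\to-ENw\left[(1+\kappa)(X_+-X_-)-(1-\kappa)X_2\right].\nonumber
\end{align}
Exchanging the gluons reverses the sign of $X_-$. In the longitudinal projection $k\cdot\Sigma_i=0$. Equation~(\ref{Gamma}) therefore gives
\begin{align}
k\cdot j\to{}&-4EN\omega\,(\bm e_1\cdot\bm e_2)S_z\,(1-\kappa)\left(1+\frac{\rho w}{x\bar x}\right),\label{jL}\\
n\cdot j\to{}&-4EN\Big\{X_+\Big(1-\frac\lambda2\Big)\Big(1+\frac{\rho w}{x\bar x}\Big)\nonumber\\
&\quad+\frac{w}{4x\bar x}\Big[(1+\kappa)\big(X_++(2x-1)X_-\big)-(1-\kappa+\rho\lambda)X_2\Big]\Big\}.\label{jT}
\end{align}
The longitudinal photon polarization is $q/\sqrt s-2\sqrt s\,k/\Delta$ and $q\cdot j=0$, so Eq.~(\ref{jL}) determines the longitudinal amplitude.

The remaining polar average is uniform over $-v\le\xi\le v$. It requires only
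\begin{equation}
U_1=\overline{(1-\xi^2)^{-1}}=\frac{\operatorname{artanh}v}{v},\qquad
U_2=\overline{(1-\xi^2)^{-2}}=\frac{\delta^{-2}+U_1}{2}.
\end{equation}
The same average turns the current (\ref{bil}) into $2E\bm S(2+\delta)/3$. With the decay constant defined by $\langle H|\bar Q\gamma^\mu Q|0\rangle=f_HM\epsilon^{*\mu}$, we thus replace $2E\bm S$ by $3f_HM\bm\epsilon^*/(2+\delta)$. For the gluons we replace $e_1^ie_2^j$ by $-\phi^{ij}/(x\bar x)$ and integrate over $x$. The overall factor is $g_s^2/(4N_c)$, where $1/(2N_c)$ comes from color and $1/2$ from the identical gluons.

Up to phases, the longitudinal and transverse components of $\langle H\mathcal G|\bar Q\gamma^\mu Q|0\rangle$ are then
\begin{align}
\mathcal M_L={}&\frac{8\pi\alpha_sf_H\sqrt s}{N_c\Delta}\left(A_0I_++\rho A_1J_+\right),\label{ML}\\
\mathcal M_T={}&\frac{8\pi\alpha_sf_HM}{N_c\Delta}\Big\{\bm n\cdot\bm\epsilon^*\left[B_0I_++(P+\rho B_1)J_+\right]\nonumber\\
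&\qquad+(\bm n\times\bm\epsilon^*)_z\,PJ_--\tfrac12(A_1+\rho W)\,n^iJ_2^{ij}\epsilon^{*j}\Big\}.\label{MT}
\end{align}
With $\nu=3/[(1+\delta)(2+\delta)]$ and $b=2+2\delta+\delta^2$, the coefficients and their expansions through order $v^2$ are
\begin{align}
A_0&=\nu(1+\delta U_1)\simeq1+v^2/3,\nonumber\\
A_1&=\nu\left[1+\delta(1-\delta)U_1-\delta^3U_2\right]\simeq2v^2/3,\nonumber\\
B_0&=\tfrac12\nu(bU_1-1)\simeq1+v^2/3,\nonumber\\
B_1&=\tfrac12\nu\left[(b+\delta^2)U_1-1-b\delta^2U_2\right]\simeq2v^2/3,\label{coef}\\
P&=\tfrac14\nu\left[(2+\delta+\delta^2)U_1-1-(2+\delta)\delta^2U_2\right]\simeq v^2/6,\nonumber\\
W&=\nu\left(1-2\delta^2U_1+\delta^4U_2\right)=O(v^4).\nonumber
\end{align}
Contraction with the lepton tensor gives the cross section in units of $4\pi\alpha^2/(3s)$,
\begin{equation}
\frac{dR}{d\cos\theta}=\frac{3e_Q^2\beta}{16s}\left[|\mathcal M_L|^2\sin^2\theta+\frac{1+\cos^2\theta}{2}\sum|\mathcal M_T|^2\right].
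\label{R}
\end{equation}
Here $\beta=2|\bm p_{\rm cm}|/\sqrt s$, and the sum runs over the two vectors $\bm n$ and the final helicities.

Equations~(\ref{ML})--(\ref{R}) are our first result. Their order-$v^2$ terms are the complete tree-level NRQCD correction at that order. The higher terms sum the $Q\bar Q$ contributions in the manner of Bodwin, Lee, and Yu~\cite{BLY}, using $\langle\bm l^{2n}\rangle\simeq\langle\bm l^2\rangle^n$. They omit operators with explicit gluon fields and $D$-wave mixing.

These formulas pass three checks. At $v=0$ they reproduce Eq.~(5) of BGL, with $f_H^2=\langle O_1\rangle/m$ and $I_+=2\sqrt{N_c^2-1}\,I_0$. The leading term of $A_1$ reproduces the magnitude of their helicity-two vertex, Eq.~(3). Finally, for $m=s=0$, Eq.~(\ref{jT}) is proportional to $x/\bar x$ or $\bar x/x$ for gluons of opposite helicity, as the massless helicity amplitudes require.

The formulas also show that the terms of order $v^0$ do not depend on the spin of $\mathcal G$. Any state with $I_+\neq0$ is produced at that order, always with the same angular distribution. A pseudoscalar enters through $PJ_-$, at order $v^2$ in the amplitude, with a $1+\cos^2\theta$ distribution.

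We next fix the normalization. The local operator $G_a^{+i}G_a^{+i}$ is the gluonic part of the component $T^{++}$ of the stress tensor. Hence
\begin{equation}
\langle\mathcal G|T^{++}|0\rangle=f\,(k^+)^2,\qquad f=f_g+f_q,\qquad
f_g=\int_0^1\!dx\,\phi_+,\qquad f_q=\int_0^1\!dx\,t\,\phi_q ,
\end{equation}
where $t=1-2x$ and $\phi_q$ is the flavor-singlet light-quark distribution amplitude, which is odd in $t$. The sum $f$ is independent of the scale. This connection is familiar for tensor states~\cite{BK,KV} and pion pairs~\cite{Polyakov}.

For a scalar, the matrix element of $T^{\mu\nu}$ is a combination of $k^\mu k^\nu$ and $g^{\mu\nu}$. Conservation forces it to be $f(k^\mu k^\nu-M_{\mathcal G}^2g^{\mu\nu})$, whose trace is $\theta_0=-3fM_{\mathcal G}^2$. For a tensor the matrix element is $\sqrt2\,\theta_2\,\epsilon^{*\mu\nu}$, which defines $\theta_2$. At helicity zero, $\epsilon^{++}=\sqrt{2/3}\,(k^+/M_{\mathcal G})^2$. We obtain the exact relations
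\begin{equation}
|f_{0^{++}}|=\frac{|\theta_0|}{3M_{\mathcal G}^2},\qquad
|f_{2^{++}}|=\frac{2|\theta_2|}{\sqrt3\,M_{\mathcal G}^2}.
\label{Ward}
\end{equation}
The twist-two coupling of a scalar glueball is thus determined by the trace anomaly. For all other $J^{PC}$ one has $f=0$, because a conserved symmetric tensor creates only $0^{++}$ and $2^{++}$ states.

The couplings $\theta_0$ and $\theta_2$ are those called $s$ and $t$ by Meyer~\cite{Meyer}. In the continuum limit of SU(3) gauge theory he finds $\theta_0r_0^3=11.6(1.1)$ and $\theta_2r_0^3=7.1(1.4)$, with $M_{\mathcal G}r_0=3.958(47)$ and $5.878(77)$. For $r_0^{-1}=410$~MeV, Eq.~(\ref{Ward}) gives
\begin{equation}
|f_{0^{++}}|=101(10)~\text{MeV},\qquad |f_{2^{++}}|=97(19)~\text{MeV}.
\label{fnum}
\end{equation}
In that theory $f=f_g$. The helicity-zero distribution amplitude of the tensor glueball, which was set to zero in Ref.~\cite{BGL}, therefore has about the same normalization as that of the scalar.

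We turn to the one-loop correction. For $s\gg M^2$, $\mathcal M_L$ dominates and factorizes into massless kernels and the distribution amplitude $\phi_H(z)$ of the quarkonium. The kernels are those of vector-meson electroproduction, continued to $Q^2=-s-i0$~\cite{MPSW}. We choose the factorization scale equal to $m$. The heavy-quark distribution amplitude of $\mathcal G$ then vanishes at this order if intrinsic charm is neglected~\cite{Guo}.

Let $a=\alpha_s(\mu)/(4\pi)$, $C_F=4/3$, $C_A=3$, and $\tau=|1-2z|$. The NRQCD matching of $\phi_H$ at the scale $m$~\cite{WY} states that, for a smooth function $F$ symmetric about $z=1/2$,
\begin{align}
\int_0^1\!dz\,\phi_HF=F|_{\tau=0}+aC_F\int_0^1\!d\tau\,\big(F-F|_{\tau=0}\big)\Big[&-2(1-\tau)\Big(1+\frac2\tau\Big)(1+2\ln\tau)\nonumber\\
&+\frac{4(1-\tau^2)}{\tau^2}-4(1-\tau)\Big].
\end{align}
The Born kernel has $F=1/(4z\bar z)=1/(1-\tau^2)$. The three terms integrate to $2+2\ln2-\pi^2/3$, $4$, and $2-4\ln2$. Their sum is $c_H=8-2\ln2-\pi^2/3$.

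The one-loop kernels are needed only at $z=1/2$. We take them from Eqs.~(14)--(19) of Ivanov, Szymanowski, and Krasnikov, as corrected in their erratum~\cite{ISK}, setting their variable $y$ equal to $-x$. The correction adds to the bracket in Eq.~(\ref{ML}) the term
\begin{equation}
\delta I=a\int_0^1dx\left[\frac{\phi_+}{x\bar x}\left(K_g+C_Fc_H\right)-2C_F\,\phi_qK_q\right].
\label{dI}
\end{equation}
With $L=\ln[(-s-i0)/m^2]$ and $\beta_0=11-2n_f/3$, the kernels are
\begin{align}
K_g={}&\beta_0\ln\frac{\mu^2}{m^2}+(L-1)\left[2C_A(x^2+\bar x^2)\Lambda_1+C_F(3-2\ln2-Y_1)\right]\nonumber\\
&+C_A\Big[Y_2-2(1+\ln2)Y_1-2\ln x\bar x+t\ln\frac x{\bar x}\Big(\frac32-2\ln2+\ln x\bar x\Big)+\frac{t^2Z}{2}\Big]\nonumber\\
&+C_F\Big[Y_1-\frac{Y_2}{2}+\Big(\frac52-\ln2\Big)\ln x\bar x+\ln^22-3\ln2-4-\frac Z2\Big],\label{Kg}\\
K_q={}&2t\Lambda_1(L-\ln2)+t\Lambda_2+2\Lambda_-+\frac{4\ln2-2\ln x\bar x}{t}+\frac{2(2t^2-1)h}{t^2},
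\end{align}
where
\begin{align}
\Lambda_n&=\frac{\ln^nx}{\bar x}+\frac{\ln^n\bar x}{x},\qquad
\Lambda_-=\frac{\ln x}{\bar x}-\frac{\ln\bar x}{x},\qquad
Y_n=\frac{x\ln^nx}{\bar x}+\frac{\bar x\ln^n\bar x}{x},\nonumber\\
h&=\mathrm{Li}_2(\bar x)-\mathrm{Li}_2(x)-\ln2\,\ln\frac x{\bar x},\\
Z&=\frac{4\ln2-2\ln x\bar x}{t^2}+\frac1t\ln\frac x{\bar x}+\frac{2(2t^2-1)h}{t^3}.\nonumber
\end{align}
The poles at $t=0$ cancel because $h=4t\ln2+O(t^3)$.

The first term in the last line of Eq.~(\ref{Kg}) is absent from Ref.~\cite{ISK}. It converts the gluon kernel to the usual $\overline{\rm MS}$ convention, in which one averages over $2-2\epsilon$ polarizations rather than two~\cite{DMP}. It arises when the factor $1/(1-\epsilon)$ multiplies the $g\to Q\bar Q$ collinear pole.

Equation~(\ref{dI}) holds for any shape. For the asymptotic forms $\phi_+=30f_gx^2\bar x^2$ and $\phi_q=30f_qx\bar x\,t$, we have $I_+=5f_g$, $J_+=30f_g$, and
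\begin{equation}
\delta I=5a\left[f_g\big(\langle K_g\rangle+C_Fc_H\big)-2C_Ff_q\langle tK_q\rangle\right],
\end{equation}
where $\langle F\rangle=\int_0^1dx\,6x\bar x\,F$. The formula $\int_0^1x^r\ln^nx\,dx=(-1)^nn!/(r+1)^{n+1}$ gives
\begin{gather}
\langle\ln x\bar x\rangle=-\tfrac53,\quad\langle Y_1\rangle=-\tfrac43,\quad\langle Y_2\rangle=\tfrac89,\quad
\langle(x^2+\bar x^2)\Lambda_1\rangle=-\tfrac{11}6,\nonumber\\
\langle t\ln(x/\bar x)\rangle=-\tfrac12,\quad\langle t\ln(x/\bar x)\ln x\bar x\rangle=\tfrac{13}{12},\\
\langle t^2\Lambda_1\rangle=-\tfrac23,\quad\langle t^2\Lambda_2\rangle=\tfrac{17}{18},\quad\langle t\Lambda_-\rangle=-\tfrac13 .\nonumber
\end{gather}

The remaining integrands are even in $t$, so the measure becomes $\frac32(1-t^2)\,dt$ on $0<t<1$. We write $h=4\ln2\,\operatorname{artanh}t+h_0(t)$, where
\begin{equation}
h_0(0)=0,\qquad h_0'(t)=-\frac{\ln(1+t)}{1-t}-\frac{\ln(1-t)}{1+t}.
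\end{equation}
Integration by parts gives, for $n=-3,-1,1,3$ respectively,
\begin{equation}
\int_0^1t^nh_0\,dt=\ln2-\frac{\pi^2}8,\quad\frac{21\zeta_3}8-\frac{\pi^2\ln2}2,\quad\frac12-\ln2,\quad\frac{11}{36}-\frac{2\ln2}3 .
\end{equation}
Adding the elementary logarithmic integrals, we find
\begin{gather}
\langle Z\rangle=\tfrac{189}8\zeta_3-15\ln2-\tfrac{15}2,\qquad
\langle t^2Z\rangle=\tfrac{11}2+9\ln2-\tfrac{63}8\zeta_3,\nonumber\\
\langle(2t^2-1)h/t\rangle=\tfrac43+\tfrac52\ln2-\tfrac{63}{16}\zeta_3 .
\end{gather}

The imaginary part of $L$ affects the rate only at the next order, and we drop it. The longitudinal amplitude for a scalar or tensor glueball is then
\begin{align}
\mathcal M_L=\frac{40\pi\alpha_s(\mu)f_H\sqrt s}{3\Delta}\bigg\{&f_g\Big[A_0+6\rho A_1+a\Big(\beta_0\ln\frac{\mu^2}s+\gamma\ln\frac s{m^2}+c_g\Big)\Big]\nonumber\\
&+f_q\,a\Big(\frac{8C_F}3\ln\frac s{m^2}-c_q\Big)\bigg\}.
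\label{main}
\end{align}
Here $f_g$ and $f_q$ are taken at the scale $m$, their sum is given by Eq.~(\ref{Ward}), and
\begin{align}
\gamma={}&-\tfrac23n_f+\tfrac43C_F+C_F(3-2\ln2),\nonumber\\
c_g={}&C_A\left(\tfrac{491}{36}+\tfrac{49}6\ln2-\tfrac{63}{16}\zeta_3\right)\nonumber\\
&+C_F\left(-\tfrac{91}{36}+\tfrac{37}6\ln2+\ln^22-\tfrac{\pi^2}3-\tfrac{189}{16}\zeta_3\right)=23.35,\\
c_q={}&C_F\left(\tfrac{113}9+\tfrac{62}3\ln2-\tfrac{63}4\zeta_3\right)=10.60 .\nonumber
\end{align}
Equation~(\ref{main}) is our main result. Beyond the relativistic terms already mentioned, it omits QED contributions and corrections of relative order $\alpha_s^2$, $\alpha_sv^2$, $\alpha_sM^2/s$, $M_{\mathcal G}^2/s$, and $\alpha_sM_{\mathcal G}^2/M^2$.

The logarithms can be checked independently. With a heavy-quark component $f_Q$ in $\mathcal G$, the massless Born kernels~\cite{ISK} give an amplitude proportional to
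\begin{equation}
(f_g+2C_Ff_Q)\int_0^1dz\,\frac{\phi_H}{4z\bar z}.
\label{Born}
\end{equation}
At the scale $m$, the derivatives of $f_g$, $f_Q$, and the integral with respect to the logarithm of the squared scale are $a(\frac83C_Ff_q-\frac23n_ff_g)$, $\frac23af_g$, and $aC_F(3-2\ln2)$. These reproduce $\gamma$ and the logarithm multiplying $f_q$.

Evolution also removes all dependence on shapes as $s\to\infty$. The integral in Eq.~(\ref{Born}) tends to $3/2$, and $(f_g,f_Q)\to(16,3)f/(16+3n_f)$. For any isoscalar $0^{++}$ or $2^{++}$ state with $f\ne0$, the QCD rate therefore approaches
\begin{equation}
R\to\left[\frac{240\pi\,e_Q\,\alpha_s(\sqrt s)\,f_H\,f}{(16+3n_f)\,s}\right]^2 .
\end{equation}

We now evaluate the cross sections at $\sqrt s=10.58$~GeV. We use $M=3.097$~GeV, $f_H=0.41$~GeV, $n_f=4$, $m=1.4$~GeV, and $\langle\bm l^2\rangle=0.441$~GeV$^2$~\cite{BCKLY}. Then $v^2=0.184$, $\rho=0.094$, and
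\begin{equation}
(A_0,A_1,B_0,B_1,P,W)=(1.067,\,0.134,\,1.070,\,0.132,\,0.035,\,0.010).
\end{equation}
We take $\alpha_s=0.17$, $0.21$, and $0.27$ at $\mu=\sqrt s$, $\sqrt s/2$, and $\sqrt s/4$. Table~\ref{tab} lists the results for unmixed glueballs, by which we mean asymptotic shapes, $f_q(m)=0$, and the couplings (\ref{fnum}).

\begin{table}[t]
\caption{\label{tab}Longitudinal and transverse cross sections in fb for $e^+e^-\to J/\psi\,\mathcal G$ with an unmixed helicity-zero glueball. Central values are for $\mu=\sqrt s/2$, and the ranges run from $\mu=\sqrt s$ to $\sqrt s/4$. The lattice errors add $20\%$ for $0^{++}$ and $40\%$ for $2^{++}$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $0^{++}$ (1.62 GeV) & $2^{++}$ (2.41 GeV)\\ \hline
$\sigma_L$, tree level, $v=0$ & 0.97 (0.64--1.6) & 0.86 (0.57--1.4)\\
$\sigma_L$, tree level, Eq.~(\ref{ML}) & 1.3 (0.83--2.1) & 1.1 (0.74--1.9)\\
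$\sigma_L$, square of Eq.~(\ref{main}) & 2.0 (1.5--2.5) & 1.8 (1.3--2.3)\\
$\sigma_T$, tree level, Eq.~(\ref{MT}) & 0.31 (0.20--0.50) & 0.27 (0.18--0.45)
\end{tabular}
\end{ruledtabular}
\end{table}

Relativistic effects raise $\sigma_L$ by $31\%$ and $\sigma_T$ by $83\%$. They change the tree-level angular distribution from $1-0.84\cos^2\theta$ to $1-0.79\cos^2\theta$. The one-loop term raises the central value of $\sigma_L$ by a further factor of about $1.6$. It also narrows the scale variation from a factor of $2.5$ to a factor of $1.7$.

The ratio of tensor to scalar production is $0.9\pm0.4$, where the error is from the lattice couplings alone. For equal shapes the two states have the same production-angle distribution at helicity zero, so the spin must be determined from the decay products. For a pseudoscalar at $2.37$~GeV, Eq.~(\ref{MT}) gives $8\times10^{-4}\,|J_-/\text{GeV}|^2$~fb. This is below $0.01$~fb if $|J_-|$ does not exceed the scalar value $J_+\simeq3$~GeV. One-loop and twist-four terms may compete in that channel.

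The table is a benchmark for unmixed states, and its two hadronic assumptions matter. First, Gegenbauer terms $a_nC_n^{5/2}(t)$ in the shape of $\phi_+$ multiply $I_+$ by $1+\sum_na_n$, and the $a_n$ are unknown. Second, in full QCD the coupling $f$ is shared with light quarks and among several resonances. If $f_g(m)/f$ has already reached its three-flavor fixed point $16/25$, the central one-loop entries fall by a factor $0.43$.

Radiative decay suggests that such effects are present. Setting $\rho=-1$ in Eq.~(\ref{MT}) gives, for a scalar,
\begin{equation}
\frac{\Gamma[H\to\gamma\mathcal G]}{\Gamma[H\to e^+e^-]}=\frac{8\pi\alpha_s^2}{9\alpha M^2}\left(1-\frac{M_{\mathcal G}^2}{M^2}\right)\big|B_0I_++(P-B_1)J_+\big|^2 .
\end{equation}
For the unmixed scalar and $\alpha_s=0.21$, the tree-level $\Upsilon$ branching fraction is about $10^{-3}(1-8v^2/3)^2$. This is close to the sum-rule estimate of Ref.~\cite{HJM}. It exceeds the limit $2.6\times10^{-4}$ for the $f_0(1710)$ quoted in Ref.~\cite{Zhu}. An individual resonance may therefore lie well below the values in Table~\ref{tab}.

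Equations~(\ref{ML})--(\ref{R}), (\ref{Ward}), and (\ref{dI}) do not rely on either assumption. A cross section of $1$~fb corresponds to about $6000$ events with a leptonic $J/\psi$ decay in $50$~ab$^{-1}$, before efficiencies. A search at Belle~II should cover the tensor region near $2.4$~GeV as well as the scalar region. Together with unquenched values of $\theta_0$ and $\theta_2$, the recoil spectrum would test how much of each resonance's coupling to the stress tensor is carried by gluons.

\end{document}
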